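\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{center}
{\large\bf A direct proof of the double scaling limit\\
from matrix models to $(2m+1,2)$ minimal models}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Near an edge where the equilibrium density behaves like $x^{m+1/2}$, the
correlators of the 1-matrix model converge, genus by genus, to the
determinantal correlators of the $(2m+1,2)$ minimal model. We give an
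elementary proof of this theorem of Berg\`ere and Eynard, for convergent and
formal integrals, including the free energies. The matrix model is
determinantal already at finite $N$, so it suffices to find the limit of a
single $2\times2$ matrix function of one variable. That matrix obeys a short
recursion on Laurent polynomials, in which the limit can be taken term by term.
\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Berg\`ere and Eynard
\cite{BE}, which identifies the double scaling limit of the 1-matrix model with
the $(2m+1,2)$ minimal model.

The known proof compares both models with a third object, the topological
recursion. One shows that this recursion solves the loop equations of the
matrix model \cite{Ey,CE}, that it commutes with singular limits
\cite{EO,EOrev}, that determinantal correlators obey loop equations
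\cite{BEdet}, and that their expansion is of ``topological type''. The last
point was completed in \cite{BBE} and generalized in \cite{BEM}; see also
\cite[ch.~5]{Book}. We shall need none of these four results.

\medskip
Our proof goes directly from one model to the other. In each of them there is a
$2\times2$ matrix $S(x)$, with $S^2=1$, which gives the correlators with
$n\ge2$ by the same formula, and which satisfies
\begin{equation}\label{idea}
\boxed{\ W_1\,S+\tfrac12\,S'S=\text{polynomial in }x\ }
\end{equation}
where $W_1$ is the 1-point function, shifted by a polynomial in the matrix
model. Dividing by the leading order of $W_1$ and taking polar parts at the
branchpoints, one finds $S$ and $W_1$ order by order. In the scaling limit the
polar parts at the distant branchpoint disappear, and the two computations
coincide. Besides the definitions of the models, we use only the
Christoffel-Darboux formula and elementary complex analysis.

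\medskip
Taking a continuum limit of orthogonal polynomials is the original idea of
\cite{BK,DS,GM}. It was carried out for even potentials, starting from a
scaling ansatz, in \cite{AMM}, and a related passage from Toda to KdV for the
Gaussian model is in \cite{Yang}. Riemann-Hilbert analysis gives finer,
non-perturbative, results at particular critical points \cite{FIK,CV,BD}. The
decoupling of the distant branchpoint was seen in the loop equations in
\cite{ACKM}. The finite $N$ determinantal formula and its proof by insertion
are known \cite{BEdet,DY}, and we borrow from \cite{BE,BBE,BEM} the use of a
time equation to locate poles. We reprove what we need of these. The step which
we have not found elsewhere is the closed one-variable recursion of section
\ref{secrec}, with its limit.

\medskip
The result is theorem \ref{mainth} for the correlators, and theorem \ref{thF}
for the free energies. As in \cite{BE}, it is a statement at each fixed genus.

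\subsection{Example: Gaussian model and Airy kernel}

For $V=x^2/2$ and $s=1$, in the notations below,
$\hat y=-\frac12\sqrt{x^2-4}$ and $\hat\om_1^{(1)}=(x^2-4)^{-5/2}$. Put
$x=2+\eps^2z^2$, with $\sqrt{x-2}=-\eps z$. Then
\begin{equation}\label{exGauss}
\eps^{-1}\hat y\to z,\qquad \eps^5\,\hat\om_1^{(1)}\to-\frac1{32z^5},
\end{equation}
and these are the first two terms of the 1-point function of the Airy kernel.
This is the case $m=0$.

\subsection{Eigenvalue statistics point of view}

Let $V$ be a polynomial, $\hbar=s/N$, and
$d\mu=e^{-V(\lambda)/\hbar}d\lambda$. We integrate over the real line, or over
any complex contour or combination of contours on which integration by parts
produces no boundary term. The eigenvalues of the matrix $M$ have the weight
\[
\frac1Z\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{i=1}^Nd\mu(\lambda_i),
\qquad Z\neq0 .
\]
As in \cite{BE}, we assume that the cumulants have a topological expansion at
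large $N$:
\begin{equation}\label{top}
\hat\om_n(x_1,\dots,x_n)
=\Big\langle\prod_{i=1}^n\Tr\frac1{x_i-M}\Big\rangle_c
\sim\sum_{g\ge0}\hbar^{2g-2+n}\,\hat\om_n^{(g)}(x_1,\dots,x_n).
\end{equation}
This is understood for each coefficient of the expansion in powers of the
$1/x_i$. The spectral curve is $\hat y=\hat\om_1^{(0)}-V'/2$. We shall see in
proposition \ref{propexp} that \eqref{top} forces it to have one cut,
\begin{equation}\label{onecut}
\hat y=H(x)\sqrt{\sigma(x)},\qquad \sigma(x)=(x-a)(x-b),\qquad
H\text{ a polynomial},
\end{equation}
as one expects from \cite{BDE}, and that the $\hat\om_n^{(g)}$ are rational
functions on this curve.

\subsection{Formal matrix models point of view}

Here $V=x^2/2-\sum_{j\ge3}s_jx^j/j$, and integrals are defined by expanding
around the Gaussian weight. Then $\hbar^{2-n}\hat\om_n$ is a power series in
$s$ and $\hbar^2$, so that \eqref{top} always holds, and $\hat\om_n^{(g)}$
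counts maps of genus $g$ with $n$ boundaries \cite{BIPZ}. The same proof covers
both points of view; see remark \ref{remformal}.

\subsection{Double scaling limit}\label{secdsl}

Let $s$, and possibly $V$, depend on a parameter $\eps$ which tends to $0$
along a ray, with $s\to s_c\ne0$, and with $V$ convergent and of bounded
degree. We assume that the curve degenerates at $a$ as follows:
\begin{equation}\label{crit}
a=x_c-2u_0\eps^2+o(\eps^2),\qquad b\to b_c\neq x_c,\qquad
\eps^{-2m-1}\,\hat y(a+\eps^2z^2)\to y(z).
\end{equation}
The last limit is locally uniform in $z$, and $y$ is an arbitrary odd
polynomial of degree $2m+1$ with $y'(0)\ne0$. In \cite{BE} one has $x_c=0$ and
$\eps^{2m+2}=s-s_c$. The sign of $\hat y$ is the opposite there, which amounts
to $z\to-z$.

The other endpoint must not be more singular than $a$. Precisely, for some
constant $c>0$ and some radius $r=r(\eps)\le|a-b|/2$, we assume
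\begin{equation}\label{far}
r^{3/2}\,|H(x)|\ge c\,|\eps|^{2m+3}\qquad\text{for }|x-b|\le r .
\end{equation}
A condition of this kind is tacit in \cite{BE}, since the limit theorem quoted
there neglects the other branchpoints. It holds with $r$ constant if $b$ is
\emph{regular}, that is, if $H(b)$ has a nonzero limit. It also holds, with $r$
a small multiple of $|\eps|^2$, if the model is \emph{even} (invariant under
$M\to-M$), as for quadrangulations, where both endpoints become critical.

\section{Minimal models}

We recall the definitions of \cite{BE}, writing $h$ for the expansion parameter
called $1/N$ there. Dots denote $\partial_t$ at fixed $x$, and $(\ )_+$ is the
polynomial part at large $x$.

\subsection{String equation}

The Gelfand-Dikii polynomials $R_0=2$, $R_1=-2u$,
$R_2=3u^2-\frac{h^2}2\ddot u$, \dots\ are the coefficients of the unique series
$R=\frac12\sum_{j\ge0}R_j\,x^{-j-1/2}$ with $R_0=2$ such that
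\begin{equation}\label{GD}
(x+2u)R^2-\tfrac{h^2}2R\ddot R+\tfrac{h^2}4\dot R^2=1 .
\end{equation}
Let $T=\sum_{j=0}^mt_j\,x^{j+1/2}$ with $t_m\ne0$, and $\ell=(TR)_+$. The
string equation $\sum_jt_jR_{j+1}=t$ can be written
\begin{equation}\label{string}
TR=\ell+\frac t{2x}+O(x^{-2}).
\end{equation}
We consider its formal solution $u=\sum_gh^{2g}u_g(t)$.

\subsection{Classical limit}

Let $z=\sqrt{x+2u_0}$. At $h=0$ we have $R=1/z$, and the classical spectral
curve is the odd polynomial
\[
y(z)=z\,\ell\big|_{h=0}=T-\tfrac t2\,x^{-1/2}+O(x^{-3/2}),
\qquad \dot y=-\frac1{2z}.
\]
Read from left to right, this expansion attaches times $t,t_0,\dots,t_m$ to any
pair $(u_0,y)$. From now on the times are those of the pair in \eqref{crit}.

\subsection{Lax pair and correlators}

The string equation is the compatibility condition of $h\Psi'=L\Psi$ and
$h\dot\Psi=\cR\Psi$, where
\[
\cR=\begin{pmatrix}0&1\\x+2u&0\end{pmatrix},\qquad
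L=-\begin{pmatrix}-\frac h2\dot\ell&\ell\\[2pt]
(x+2u)\ell-\frac{h^2}2\ddot\ell&\frac h2\dot\ell\end{pmatrix}.
\]
Put $J={\rm diag}(1,-1)$. Let $\Psi$ be the BKW solution with $\det\Psi=1$,
which is a power series in $h$ multiplied on the right by
$\exp(J\int y\,dx/h)$. The kernel and the correlators are
\begin{equation}\label{K}
K(x_1,x_2)=\frac{\big(\Psi(x_2)^{-1}\Psi(x_1)\big)_{11}}{x_1-x_2},\qquad
W_1=(\Psi^{-1}\Psi')_{11},
\end{equation}
\begin{equation}\label{WK}
W_n=(-1)^{n-1}\sum_{n\text{-cycles }\pi}\ \prod_{i=1}^nK(x_i,x_{\pi(i)})
-\frac{\delta_{n,2}}{(x_1-x_2)^2}\qquad(n\ge2),
\end{equation}
and $W_n^{(g)}$ is the coefficient of $h^{2g-2+n}$ in $W_n$.

Define $S=\Psi J\Psi^{-1}$ and $\Pi=(1+S)/2$. Since $\Pi$ is the first column
of $\Psi$ times the first row of $\Psi^{-1}$, \eqref{WK} is a sum over the
cyclic orderings of $1,\dots,n$:
\begin{equation}\label{WS}
W_n=-\sum_{(i_1\dots i_n)}
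\frac{\Tr\Pi(x_{i_1})\cdots\Pi(x_{i_n})}
{(x_{i_1}-x_{i_2})\cdots(x_{i_n}-x_{i_1})}
-\frac{\delta_{n,2}}{(x_1-x_2)^2}.
\end{equation}
The traceless matrices $\Psi'\Psi^{-1}$ and $S$ have commutator $S'$ and
anticommutator $2W_1$. Therefore
\begin{equation}\label{key}
\Psi'\Psi^{-1}\,S=W_1+\tfrac12S',
\end{equation}
which is \eqref{idea}. Notice that \eqref{WS} and \eqref{key} hold for any
matrix $\Psi(x)$ of determinant $1$.

\subsection{BKW expansion}

The exponentials cancel in $S$. We write
\begin{equation}\label{ABC}
S=\begin{pmatrix}A&-B/z\\-zC&-A\end{pmatrix},\qquad w=2z^2\,hW_1,
\end{equation}
and we denote by a subscript $k$ the coefficient of $h^k$. Since $L_0=yS_0$ and
$L_0=-y\,\cR|_{h=0}/z$, we have $A_0=0$, $B_0=C_0=1$ and $w_0=2z^2y$.

\begin{lemma}\label{lemBKW}
For $k\ge1$, the functions $w_k,A_k,B_k,C_k$ are polynomials in $1/z$. At large
$z$ we have $w_k=O(z^{-1})$, $A_k=O(z^{-3})$ and $B_k=O(z^{-2})$.
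\end{lemma}

\begin{proof}
Let $\rho=B/z$. The equation $h\dot S=[\cR,S]$ gives $A=\frac h2\dot\rho$ and
$S_{21}=h\dot A-(x+2u)\rho$. Then $S^2=1$ says that $\rho$ solves \eqref{GD},
with $\rho_0=1/z$. At order $h^k$, \eqref{GD} expresses $2z\rho_k$ through
lower orders. Since $\dot z=\dot u_0/z$, induction shows that $\rho_k$ is a
polynomial in $1/z$ and is $O(z^{-3})$. This proves the claims for $A$, $B$ and
$C=(1-A^2)/B$. By uniqueness, $R$ is the large $x$ expansion of $\rho$.

Next, $hW_1=\frac12\Tr LS$ shows that $w_k$ is a Laurent polynomial. The $12$
entry of $L=hW_1S+\frac h2S'S$ reads $\ell=hW_1R+O(x^{-3})$. The string
equation \eqref{string} then gives
$hW_1=T-\frac t2x^{-1/2}+O(x^{-3/2})$. The first two terms do not depend on
$h$, so $w_k=O(1/z)$.
\end{proof}

\section{Orthogonal polynomials}\label{secOP}

In this section functions of $x$ are formal Laurent series in $1/x$, and
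$\equiv$ means equality up to a polynomial. For a polynomial $f$ let
$\cC f=\int\frac{f(\lambda)\,d\mu(\lambda)}{x-\lambda}$. Clearly
$f_1\,\cC f_2\equiv\cC(f_1f_2)$.

\subsection{The differential system}

Since $Z$ is a multiple of the Hankel determinant of $\mu$ and is not zero,
there is a unique monic polynomial $p$ of degree $N$, and a unique polynomial
$q$ of degree $<N$, such that $\int\lambda^kp\,d\mu=0$ and
$\int\lambda^kq\,d\mu=\delta_{k,N-1}$ for $k<N$. Following \cite{FIK}, put
\begin{equation}\label{Y}
Y=\begin{pmatrix}p&\cC p\\q&\cC q\end{pmatrix}=\big(1+O(1/x)\big)\,x^{NJ}.
\end{equation}
We have $\det Y\equiv0$, hence $\det Y=1$. Define $\hat K,\hat S,\hat\Pi$ as
above, with $Y$ in place of $\Psi$.

\begin{lemma}\label{lemY}
Let $\delta$ be the variation under $\delta(d\mu)=f\,d\mu$, with $f$ a
polynomial, or let $\delta=d/dx$ and $f=-V'/\hbar$. Then
$\delta Y\,Y^{-1}\equiv-f\,\hat\Pi$.
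\end{lemma}

\begin{proof}
Let $v=(p,q)^T$ and $v^*=(q,-p)$. The rows of $Y^{-1}$ are $\cC v^*$ and
$-v^*$, so $\hat\Pi=v\,\cC v^*$. In both cases
$\delta(\cC v)=\cC(\delta v+fv)$, in the second one by integration by parts.
Thus
\[
\delta Y\,Y^{-1}=\delta v\;\cC v^*-\cC(\delta v+fv)\,v^*
\equiv-\cC(fvv^*)\equiv-f\,\hat\Pi.\qedhere
\]
\end{proof}

\subsection{Correlators}

\begin{proposition}[known, see \cite{BEdet,DY}]\label{propdet}
At finite $N$, the $\hat\om_n$ are given by \eqref{K}, \eqref{WK}, \eqref{WS}
with $Y$ in place of $\Psi$.
\end{proposition}

\begin{proof}
Take an arbitrary weight with $Z\ne0$. By the Christoffel-Darboux formula
\cite{Mehta}, the mean eigenvalue density is $(p'q-q'p)\,d\mu$. Hence
$\hat\om_1\equiv p'\,\cC q-q'\,\cC p=(Y^{-1}Y')_{11}$. Both sides are $O(1/x)$,
so they are equal.

Let $\delta_\xi$ be the variation with
$f(\lambda)=\sum_k\lambda^k\xi^{-k-1}$. It sends $\hat\om_n$ to
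$\hat\om_{n+1}(\cdot,\xi)$. By \eqref{Y}, $\delta_\xi Y\,Y^{-1}=O(1/x)$, so by
lemma \ref{lemY} it is the part of $-f\hat\Pi$ with negative powers of $x$:
\[
\delta_\xi Y(x)\,Y(x)^{-1}=\frac{\hat\Pi(x)-\hat\Pi(\xi)}{x-\xi}.
\]
It follows that
\[
\delta_\xi\hat K(x_1,x_2)
=\Big(\frac1{x_1-\xi}-\frac1{x_2-\xi}\Big)\hat K(x_1,x_2)
-\hat K(x_1,\xi)\hat K(\xi,x_2).
\]
At $x_2=x_1$ this is \eqref{WK} for $n=2$. In a cyclic product the first terms
cancel, and the second ones insert $\xi$ at every place of the cycle. This
gives \eqref{WK} for all $n$ by induction.
\end{proof}

By lemma \ref{lemY}, $\hat L=\hbar Y'Y^{-1}-\frac12V'\hat S$ is a polynomial,
and \eqref{key} becomes
\begin{equation}\label{keyhat}
\hat L\,\hat S=\hbar\,\hat\om_1-\tfrac12V'+\tfrac\hbar2\,\hat S'.
\end{equation}
We are free to conjugate $\hat S$ and $\hat L$ by a matrix independent of $x$,
since this preserves \eqref{WS} and \eqref{keyhat}.

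\subsection{Topological expansion}

\begin{proposition}\label{propexp}
Assume \eqref{top}. Then \eqref{onecut} holds with $a\neq b$. After a
conjugation, $\hat S$ and $\hat L$ have expansions in nonnegative powers of
$\hbar$, and $\hat S_0=U_0/\sqrt\sigma$ with $U_0$ a matrix polynomial of
degree $1$. All the coefficients of $\hat S$ and of $\hbar\hat\om_1-V'/2$ have
their entries in $\cO=\sqrt\sigma\;\mathbb C[x,1/\sigma]$.
\end{proposition}

\begin{proof}
Replace $V$ by $V-2\tau x$, with $\tau$ a formal variable. Since
$\partial_\tau$ inserts $2\hbar^{-1}\Tr M$ in a cumulant, \eqref{top} still
holds at each order in $\tau$. Call a quantity \emph{expandable} if its
coefficients in $\tau$ and $1/x$ have expansions in nonnegative powers of
$\hbar$. Lemma \ref{lemY} with $f=2x/\hbar$ gives
\begin{equation}\label{toda}
\hbar\,\partial_\tau\hat S=[U,\hat S],\qquad U=(x\hat S)_+ .
\end{equation}

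\emph{The expansion.} Write
$\hat S=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&-\alpha
\end{smallmatrix}\right)$ and $x_{ij}=x_i-x_j$. By proposition \ref{propdet},
\begin{align*}
\Tr\hat S(x_1)\hat S(x_2)&=2+4x_{12}^2\,\hat\om_2,\\
\Tr\hat S(x_1)\hat S(x_2)\hat S(x_3)&=-4x_{12}x_{23}x_{31}\,\hat\om_3 .
\end{align*}
Since $\hat S(\infty)=J$, these show that
$\alpha=1+2\langle\Tr\frac1{x-M}\Tr M\rangle_c$ and
$\beta(x_1)\gamma(x_2)\pm\gamma(x_1)\beta(x_2)$ are expandable. Hence so is
$\beta(x_1)\gamma(x_2)$.

Integration by parts gives $\langle\Tr V'(M)\Tr M\rangle_c=s\neq0$ at $\tau=0$.
So the leading order of $\alpha$ is not constant, and that of
$\beta\gamma=1-\alpha^2$ is not zero. Denote by $\beta^{[i]}$ the coefficient
of $x^{-i}$ in $\beta$. Choose $i,j$ such that $\beta^{[i]}\gamma^{[j]}$ has a
nonzero leading order at $\tau=0$, and conjugate by
${\rm diag}(1,\beta^{[i]})$. The new off-diagonal entries are
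$\beta\gamma^{[j]}/(\beta^{[i]}\gamma^{[j]})$ and $\beta^{[i]}\gamma$, so
$\hat S$ is now expandable.

Equation \eqref{toda} now holds with $U=(x\hat S)_++\kappa J$, for some
$\kappa$ independent of $x$. As now $\beta^{[i]}=1$, the coefficient of
$x^{-i}$ in its $12$ entry gives
$\kappa=\beta^{[1]}\alpha^{[i]}-\beta^{[i+1]}$. So $U$ is expandable too.

\emph{The poles.} The matrix $U_0$ is $xJ$ plus a traceless constant, so
$U_0^2=\sigma(x)$ is a monic quadratic polynomial. From $[U_0,\hat S_0]=0$ and
$\hat S_0^2=1$ we get $\hat S_0=U_0/\sqrt\sigma$. At order $\hbar^k$,
\eqref{toda} and $\hat S^2=1$ give the commutator and the anticommutator of
$U_0$ and $\hat S_k$. Their sum is
\[
2U_0\hat S_k=\partial_\tau\hat S_{k-1}-\sum_{l=1}^k[U_l,\hat S_{k-l}]
-\sqrt\sigma\,\sum_{l=1}^{k-1}\hat S_l\hat S_{k-l}.
\]
Multiplying by $U_0/2\sigma$, we see by induction that $\hat S_k$ is
$\sqrt\sigma$ times a polynomial in $x$ and $1/\sigma$.

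Now put $\tau=0$. By \eqref{keyhat} the polynomial $\hat L$ is expandable, so
the coefficients of $\hbar\hat\om_1-V'/2=\frac12\Tr\hat L\hat S$ are in $\cO$.
Moreover $\hat L_0=(\hat y/\sqrt\sigma)\,U_0$. The off-diagonal entries of
$U_0$ are constants, and they are nonzero because $\beta\gamma$ has a nonzero
leading order. Therefore $\hat y/\sqrt\sigma$ is a polynomial, and the roots of
$\sigma$ are distinct.
\end{proof}

\begin{remark}\label{remformal}
For formal integrals, the finite $N$ computations take place in the field of
Laurent series in $s$. What we retain from them are rational identities between
the coefficients of the $\hbar^{2-n}\hat\om_n$, which belong to
$\mathbb C[[s,\hbar]]$. Such an identity holds in $(s,\hbar)$ as soon as it
holds on the lines $s=N\hbar$ for all large $N$. So the proposition holds, with
Puiseux series in $s$ as scalars. The recursion of section \ref{secrec}
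expresses each $\hat\om_n^{(g)}$ through $a,b,H$, which are algebraic in $s$ by
$H\sqrt\sigma=-V'/2+s/x+O(x^{-2})$. As usual, the limit $s\to s_c$ refers to
the analytic continuation of these functions, which preserves all our
identities.
\end{remark}

\section{Scaling limit}

\subsection{Parametrization}

We put $\hbar=\eps^{2m+3}h$, and from now on subscripts refer to powers of $h$.
We parametrize the curve of the matrix model so that $a$ is at $z=0$ and $b$ is
at $z=\infty$:
\begin{equation}\label{z}
z^2=\frac{a-b}{\eps^2}\,\frac{x-a}{x-b},\qquad \theta=z\frac d{dz},\qquad
\theta x=\frac{2\sigma}{a-b}.
\end{equation}
For bounded $z$ we have $x=a+\eps^2z^2+O(\eps^4)$, and we choose the sign of
$z$ as in \eqref{crit}. Let
\[
\hat w=\eps^{-2m-3}\big(\hbar\hat\om_1-\tfrac12V'\big)\,\theta x,\qquad
\hat\Omega=\eps^{-2m-3}\hat L\;\theta x .
\]
By \eqref{crit}, locally uniformly in $z$,
\begin{equation}\label{w0}
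\hat w_0=\frac{2H\sigma^{3/2}}{(a-b)\,\eps^{2m+3}}
\ \longrightarrow\ 2z^2y=w_0 .
\end{equation}
For small $\eps$, $\hat w_0$ has zeros of order exactly $3$ at $0$ and
$\infty$, because $H(a)H(b)\neq0$. The matrix $\hat\Omega$ vanishes there to
order at least $2$, because $\hat L$ is a polynomial.

An element of $\cO$ which is bounded at $x=\infty$ is an odd Laurent polynomial
in $z$. This applies to all the $\hat S_k$. It applies to the $\hat w_k$ with
$k\ge1$, because $\hbar\hat\om_1=s/x+O(x^{-2})$.

Since $U_0$ is a combination of $x-a$ and $x-b$, we have $\hat S_0=E/z+E'z$
with constant matrices $E,E'$. From $\hat S_0^2=1$ we get $E^2=E'^2=0$ and
$EE'+E'E=1$, so that $\hat S_0=S_0$ in a suitable basis. We define
$\hat A,\hat B,\hat C$ as in \eqref{ABC}. Conjugation by
$1+h^k\left(\begin{smallmatrix}c_1&c_2\\c_3&-c_1\end{smallmatrix}\right)$
leaves lower orders unchanged, and adds $c_3/z-c_2z$ to $\hat A_k$ and $2c_1$
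to $\hat B_k$. Using it for $k=1,2,\dots$, we arrange that
\begin{equation}\label{gauge}
\hat A_k\text{ has no term in }z^{\pm1},\qquad
\hat B_k\text{ has no constant term}\qquad(k\ge1).
\end{equation}
By lemma \ref{lemBKW}, the minimal model already satisfies \eqref{gauge}.

\subsection{The recursion}\label{secrec}

For the minimal model put $\Omega=2z^2L$. Equations \eqref{key} and
\eqref{keyhat} then take the same form,
$\Omega S=w+\frac h2\theta S$, with or without hats. Its determinant, and three
entries of its product with $S$, are
\begin{equation}\label{four}
\begin{aligned}
-\det\Omega&=w^2-\tfrac{h^2}4\big[(\theta A)^2+(\theta B-B)(\theta C+C)\big],\\
\Omega_{11}&=wA+\tfrac h2\big[A\,\theta A+C(\theta B-B)\big],\\
-z\,\Omega_{12}&=wB+\tfrac h2\big[B\,\theta A-A(\theta B-B)\big],\\
-z^{-1}\Omega_{21}&=wC+\tfrac h2\big[A(\theta C+C)-C\,\theta A\big].
\end{aligned}
\end{equation}
At order $h^k$, with $k\ge1$, we write the four right hand sides as
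\[
2w_0w_k+P_k^w,\qquad w_0A_k+P_k^A,\qquad w_0B_k+P_k^B,\qquad w_0C_k+P_k^C,
\]
and the relation $A^2+BC=1$ as
\begin{equation}\label{norm}
B_k+C_k+Q_k=0 .
\end{equation}
The $P_k$'s and $Q_k$ are universal polynomials in the $A_j,B_j,C_j$ with
$j<k$, in their images by $\theta$, and in $w_1,\dots,w_k$. None of them
contains $w_0$, and $P_k^w$ does not contain $w_k$.

Divide \eqref{four} by $w_0$. At $z=0$ the first three left hand sides become
$O(z)$, $O(1/z)$ and $O(1)$. Let $[\ ]_{<j}$ denote the terms of degree $<j$ in
the Laurent expansion at $0$. In both models we get
\begin{equation}\label{rec0}
\boxed{\ [w_k]_{<0}=-\Big[\frac{P_k^w}{2w_0}\Big]_{<0},\quad
[A_k]_{<-1}=-\Big[\frac{P_k^A}{w_0}\Big]_{<-1},\quad
[B_k]_{<0}=-\Big[\frac{P_k^B}{w_0}\Big]_{<0}\ }
\end{equation}
In the matrix model, the first, second and fourth equations give in the same
way, with expansions at $z=\infty$,
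\begin{equation}\label{recinf}
[\hat w_k]_{>0}=-\Big[\frac{\hat P_k^w}{2\hat w_0}\Big]_{>0},\quad
[\hat A_k]_{>1}=-\Big[\frac{\hat P_k^A}{\hat w_0}\Big]_{>1},\quad
[\hat C_k]_{>0}=-\Big[\frac{\hat P_k^C}{\hat w_0}\Big]_{>0}.
\end{equation}
Together with \eqref{gauge} and \eqref{norm}, these determine $\hat w_k$ and
then $\hat A_k,\hat B_k,\hat C_k$. In the minimal model, \eqref{recinf} is
replaced by the absence of positive powers of $z$ (lemma \ref{lemBKW}).

\medskip
{\bf Examples.} For the Airy kernel $w_0=2z^3$, and we find successively
\[
A_1=\frac1{4z^3},\quad w_2=\frac{-1}{16z^3},\quad B_2=\frac5{32z^6},\quad
C_2=\frac{-7}{32z^6},\quad w_4=\frac{-105}{1024z^9}.
\]
For the Gaussian model with $s=\eps=1$ we have $\hat w_0=-\sigma^{3/2}/4$ and
$\hat w_2=-1/(8\hat w_0)$, that is $\hat\om_1^{(1)}=\sigma^{-5/2}$. Both agree
with \eqref{exGauss}.

\subsection{Double scaling limit of the correlators}

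\begin{lemma}\label{lemlim}
For $k\ge1$, the Laurent polynomials $\hat w_k,\hat A_k,\hat B_k,\hat C_k$ have
bounded degrees in $z$ and $1/z$, and tend to $w_k,A_k,B_k,C_k$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By \eqref{w0} and $y'(0)\ne0$, the Laurent coefficients of $1/\hat w_0$ at $0$
tend to those of $1/w_0$.

To treat $z=\infty$, let $\eta=|\eps|\sqrt{r/2}\,/|a-b|$, which tends to $0$.
From $x-b=(a-b)^2/(a-b-\eps^2z^2)$ we see that $|x-b|\le r$ for $|z|\ge1/\eta$,
and that $|x-b|\ge2r/5$ for $|z|=1/\eta$. By \eqref{far} and \eqref{w0},
$1/\hat w_0$ is uniformly bounded on this circle and has no finite pole outside
it. Cauchy's inequality gives
\begin{equation}\label{cauchy}
\frac1{\hat w_0}=\sum_{j\le3}O(\eta^j)\,z^j\qquad\text{at }z=\infty .
\end{equation}

Call an $\eps$-dependent Laurent polynomial $f=\sum_jf_jz^j$ \emph{tame} if its
degrees are bounded, and if each $f_j$ has a limit and is $O(\eta^j)$. Its
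limit then has no positive power of $z$. Tame polynomials form a ring, which is
stable under $\theta$ and under truncation. If $f$ is tame, then
$[f/\hat w_0]_{<0}$ is tame with limit $[(\lim f)/w_0]_{<0}$, and
$[f/\hat w_0]_{>0}$ is tame by \eqref{cauchy}.

We show by induction that the four polynomials are tame, with the stated
limits. If this holds below order $k$, then $\hat P_k^w$ is tame and tends to
$P_k^w$. By \eqref{rec0} and \eqref{recinf}, the odd polynomial $\hat w_k$ is
tame and tends to $[w_k]_{<0}$, which is $w_k$ by lemma \ref{lemBKW}. The same
argument, with \eqref{gauge}, now applies to $\hat A_k$. It applies to
$\hat B_k$ as well, because $[\hat B_k]_{>0}=-[\hat C_k+\hat Q_k]_{>0}$.
Finally $\hat C_k=-\hat B_k-\hat Q_k$.
\end{proof}

We can now conclude.

\begin{theorem}\label{mainth}
Consider a convergent or formal matrix model which satisfies \eqref{top},
\eqref{crit} and \eqref{far}, with $m\ge0$. For all $n\ge1$ and $g\ge0$,
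\begin{equation}\label{main}
\boxed{\ \lim_{\eps\to0}\eps^{(2m+3)(2g-2+n)+2n}\,
\hat\om_n^{(g)}(x_c+\eps^2x_1,\dots,x_c+\eps^2x_n)
=W_n^{(g)}(x_1,\dots,x_n)\ }
\end{equation}
where $W_n^{(g)}$ is the determinantal correlator of the $(2m+1,2)$ minimal
model. The limit is locally uniform in the $z_i=\sqrt{x_i+2u_0}$, for
$z_i\neq0$ and $z_i+z_j\neq0$. For $(g,n)=(0,1)$ one first subtracts the
polynomial $V'/2$.
\end{theorem}

\begin{proof}
The coordinate \eqref{z} of the point $x_c+\eps^2x_i$ tends to $z_i$. For
$n=1$, \eqref{main} is the statement $\hat w_{2g}\to w_{2g}$. For $n\ge2$,
proposition \ref{propdet} shows that
$\eps^{2n}\hat\om_n(x_c+\eps^2x_1,\dots)$ is given by \eqref{WS} with $\hat S$
in place of $S$. Take the coefficient of $h^{2g-2+n}$ and use
$\hat S_k\to S_k$. This proves \eqref{main} for distinct $x_i$. Being a power
series in the $1/x_i$, the rational function $\hat\om_n^{(g)}$ has no pole
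along $z_i=z_j$, so the convergence extends there by Cauchy's formula.
\end{proof}

With $\eps^{2m+2}=s-s_c$, \eqref{main} is the formula of \cite{BE}. Keeping $h$
of order $1$ is the double scaling regime
$(s-s_c)\,N^{\frac{2m+2}{2m+3}}=O(1)$.

\begin{remark}
We did not need to know that $W_n$ contains only the powers $h^{2g-2+n}$. It
inherits this property from the matrix model, by the same limit.
\end{remark}

\section{Derivatives and free energies}

Let $m>0$. We now assume also that
$\ln Z\sim\sum_g\hbar^{2g-2}\hat f_g$, up to a term depending on $N$ alone, and
that the topological expansions are locally uniform in the parameters. (For
formal integrals there is nothing to assume. Their Gaussian normalization only
changes $\hat f_0$, by a function analytic at $s_c$.)

The free energies of the minimal model are defined, up to affine functions of
$t$, by
\begin{equation}\label{defF}
\ddot F_g=-u_g .
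\end{equation}
The sign is printed as $+$ in \cite{BE}, but it has to be $-$ for this
normalization of $u$. For instance pure gravity has $u_1=-1/(48t^2)$, while
$\hat f_1\sim-\frac1{48}\ln(s_c-s)$.

To compare with \eqref{defF} we must let $t$ vary. We have
$\partial_s\hat y=1/\sqrt\sigma$, because $\sqrt\sigma\,\partial_s\hat y$ is a
polynomial which tends to $1$ at infinity. In view of $\dot y=-1/2z$, we vary
$t$ by moving $s$ at fixed $V$, at the rate
\[
\partial s/\partial t=-\tfrac12\sqrt{x_c-b_c}\;\eps^{2m+2}.
\]
We take the limits of section \ref{secdsl} to be locally uniform in $t$ and to
commute with $\partial_t$ and $\eps\partial_\eps$. This is automatic for a
fixed potential, since $a,b,H$ are then Puiseux series in
$s_c-s\propto\eps^{2m+2}t$.

\begin{theorem}\label{thF}
If $b$ is regular, then for $g\ge2$
\begin{equation}\label{mainF}
\boxed{\ \lim_{\eps\to0}\eps^{(2m+3)(2g-2)}\,\hat f_g=F_g\ }
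\end{equation}
where $F_g$ is the solution of \eqref{defF} given by \eqref{Fexplicit} below.
For $g=1$ and $g=0$, where the left hand side diverges in general,
\eqref{mainF} holds after applying $\partial_t$ and $\partial_t^3$
respectively. For an even model the same holds with $2F_g$ in place of $F_g$.
\end{theorem}

\begin{proof}
Let $\delta$ be a derivative with respect to a parameter, at fixed $N$ and $x$.
From $\delta\ln Z=-N\langle\Tr\delta(V/s)(M)\rangle$ we get
\begin{equation}\label{var}
\delta(s^{2g-2}\hat f_g)
=s^{2g-1}\Res_{x=\infty}\ \delta(V/s)\,\hat\om_1^{(g)}\,dx .
\end{equation}

Let $g\ge1$ and $\nu=(2m+3)(2g-2)$. Let $\hat I$ and $I$ be the odd Laurent
polynomials with $\theta\hat I=\hat w_{2g}$ and $\theta I=w_{2g}$. Integrate
\eqref{var} by parts, and use $\delta(V'/s)=-2\,\delta(\hat y/s)+O(x^{-2})$.
The form $\hat I\,\delta(\hat y/s)\,dx$ is invariant under $z\to-z$, so it has
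equal residues at the two points above $x=\infty$. Moving the contour to its
other poles, we find a case of the variational formula of \cite{EO}:
\begin{equation}\label{var2}
\eps^\nu\,\delta(s^{2g-2}\hat f_g)
=-s^{2g-1}\Big(\Res_{z=0}+\Res_{z=\infty}\Big)\,
\eps^{-2m-3}\,\hat I\;\delta(\hat y/s)\,dx .
\end{equation}

Take $\delta=\partial_t$ or $\delta=\eps\partial_\eps$. For an even model the
two residues are equal by symmetry. If $b$ is regular, the residue at $\infty$
tends to $0$. Indeed $\delta(\hat y/s)\,dx$ is holomorphic there, so only
$[\hat I]_{>0}$ contributes. With $r$ constant, \eqref{cauchy} holds with an
extra factor $\eps^{2m+3}$, so by \eqref{recinf}
$\eps^{-2m-3}[\hat I]_{>0}$ is bounded on $|z|=1/\eta$. On that circle
$\delta(\hat y/s)\,\theta x$ tends to $0$, since
$\delta a,\delta b,\delta s,\delta V$ do.

The residue at $0$ converges by lemma \ref{lemlim}. For
$\delta=\eps\partial_\eps$, the form $\eps^{-2m-3}s\,\delta(\hat y/s)\,dx$
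tends to $\big((2m+1)y-2x\,\partial_xy\big)dx$, written in the variable
$x=z^2-2u_0$ of the minimal model. If $g\ge2$ then $\nu>0$, and integrating
\eqref{var2} in $\eps$ shows that $\eps^\nu\hat f_g$ tends to
\begin{equation}\label{Fexplicit}
F_g=\frac1\nu\,\Res_{z=0}\ I\,\big((2m+1)y-2x\,\partial_xy\big)\,dx .
\end{equation}
For $\delta=\partial_t$ the same form tends to $\dot y\,dx=-dz$. Hence
$\dot F_g$, and for $g=1$ the limit of $\partial_t\hat f_1$, is equal to
$\Res_0I\,dz=-\Res_0w_{2g}\,dz$. This is $-2$ times the coefficient of
$x^{-3/2}$ in $W_1^{(g)}$. On the other hand
\[
h\dot W_1=(\Psi^{-1}\cR'\Psi)_{11}=\Pi_{12}=-\tfrac12R
=-\tfrac12x^{-1/2}+\tfrac12u\,x^{-3/2}+\dots,
\]
so one more derivative in $t$ gives $-u_g$, as required.

For $g=0$, take $\delta=\partial_s$ in \eqref{var} and differentiate twice
more. This gives
$s\,\partial_s^3\hat f_0=-\Res_\infty V\,\partial_s\sigma^{-1/2}dx$, where
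\[
\partial_s\sigma^{-1/2}=\frac d{dx}\,
\frac{(x-a)\,\partial_sb-(x-b)\,\partial_sa}{(a-b)\sqrt\sigma}.
\]
Integrating by parts and using $V'=-2H\sqrt\sigma+2s/x+O(x^{-2})$, we recover
the classical formula $\partial_s^3\hat f_0=2\,\partial_s\ln(a-b)$. Thus
\[
\eps^{-4m-6}\,\partial_t^3\hat f_0
=\frac{x_c-b_c}{a-b}\ \frac{\partial_t(a-b)}{2\eps^2}.
\]
Here $\partial_ta/2\eps^2\to-\dot u_0$. If $b$ is regular, then
$\partial_s\hat y=1/\sqrt\sigma$ shows that $\partial_sb=2/((a-b)H(b))$ is
bounded, so $\partial_tb=o(\eps^2)$. If the model is even, $b=-a$.
\end{proof}

{\bf Example.} For pure gravity, $y=z^3-3u_0z$ and $t=3u_0^2$. The recursion
gives $w_2=-[1/(8w_0)]_{<0}$, so $\dot F_1=-1/(144u_0^2)$ and
$F_1=-\frac1{48}\ln t$.

\section{Conclusion}

We have obtained the double scaling limit of all the correlators and free
energies from the limit of the single matrix $\hat S$ and of the 1-point
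function. Both models solve the recursion \eqref{rec0}. They differ only in
their spectral curves and in the positive powers of $z$, which come from the
second branchpoint and vanish in the limit.

The proof relies on the determinantal structure at finite $N$. It therefore
applies to the integrals defined in \cite{BE}, where all eigenvalues run over
the same contour, but not to the variants with prescribed numbers of
eigenvalues on several contours. It would be interesting to know whether a
similar recursion for $q\times q$ projectors gives the $(p,q)$ limits of the
2-matrix model.

\end{document}
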